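# The Gan–Loh–Sudakov conjecture by a single swap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t\ge 3$ and $n=a(r+1)+b$ with $0\le b\le r$. Among graphs with $n$ vertices and maximum degree at most $r$, the graph $aK_{r+1}\cup K_b$ has the most cliques of size $t$. We give a self-contained half-page proof with no case analysis, no convexity and no computation. One injection, which swaps two vertices, shows that in an extremal graph *any* closed neighbourhood can be turned into a complete component at no cost. The main theorem of Cutler and Radcliffe on this problem follows at once.

## 1. Introduction

Graphs are finite and simple. A *$t$-clique* is a set of $t$ pairwise adjacent vertices, and $k_t(G)$ is the number of $t$-cliques of $G$. The closed neighbourhood $N[v]$ consists of $v$ and its neighbours. We write $d(v)$ for the degree of $v$, $\Delta(G)$ for the maximum degree, and $\cup$ for the disjoint union of graphs.

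**Theorem 1.** *Let $t\ge3$, and let $n=a(r+1)+b$, where $a,b,r$ are nonnegative integers and $b\le r$. Every graph $G$ with $n$ vertices and $\Delta(G)\le r$ satisfies*
$$k_t(G)\le k_t(aK_{r+1}\cup K_b).$$

### Previous work

Gan, Loh and Sudakov [6] conjectured Theorem 1. They proved it for $a\le1$ and reduced it to $t=3$ using the Kruskal–Katona theorem.

The Main Theorem of Cutler and Radcliffe [5] gives the case $r\le6$. For all $r$, it also gives a weaker bound in which $K_b$ is replaced by an unspecified graph on at most $2r(r+1)/(3\sqrt3)$ vertices. Their proof uses folding, compression to threshold graphs, discharging and a finite calculation.

Chase [3] proved the case $t=3$, and hence the conjecture, by averaging over closed neighbourhoods. Chao and Dong [2] simplified his argument and made it work for all $t\ge3$ at once. Theirs is the simplest proof we know of, and their lemma remains the tool used in recent work [1, 7]. Their proof has two parts.

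1. With $T_v$ the set of $t$-cliques meeting $N[v]$, they prove
$$\sum_v|T_v|\le\sum_v\binom{d(v)+1}{t}.\tag{1}$$
They split a family of $(t+1)$-tuples into those with and those without a repeated vertex. The first kind is estimated directly. The second is compared with an auxiliary family by sorting the relevant $(t+1)$-vertex induced subgraphs into three cases and computing the contribution to both families in each case. Pascal's identity combines the estimates.

2. They delete $N[v]$ for some $v$ with $|T_v|\le\binom{d(v)+1}{t}$, and apply induction. The degree of this $v$ is unknown. The induction therefore splits according to whether $d(v)+1\le b$, and each branch needs a convexity inequality for binomial coefficients. Chase's proof ends in the same way.

### What is new

The theorem is known, and our contribution is the proof. We replace both parts above.

1. **One swap replaces the enumeration.** We list a clique in cyclic order and exchange one of its vertices for an outside vertex. The cyclic order makes this exchange reversible. No subgraphs are classified, no multiplicities are computed, and repeated vertices never arise.

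2. **The convexity step disappears.** The earlier proofs use averaging to find *some* good vertex in an arbitrary graph. We use it to show that *every* vertex of an extremal graph is good. We can then choose a vertex of degree exactly $r$, so the induction simply goes from $a$ to $a-1$.

We borrow three ideas. Averaging over closed neighbourhoods is due to Chase, and the statement of Lemma 2 below is equivalent to (1). Folding is due to Cutler and Radcliffe [4, 5], who apply it at special cliques, whereas we apply it at every vertex. Passing from one extremal graph to another by a move that loses nothing on average is in the spirit of Zykov's symmetrization [8]. No result from these papers is assumed.

## 2. The proof

Fix $t\ge3$. The *fold* $G_v$ of a graph $G$ at a vertex $v$ is obtained by deleting all edges leaving $N[v]$ and adding all missing edges inside $N[v]$. Thus
$$G_v\cong K_{d(v)+1}\cup(G-N[v]),$$
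and in particular $\Delta(G_v)\le\Delta(G)$. Folding at $v$ changes the $t$-cliques in only two ways:

- it *destroys* the $t$-cliques that have vertices both inside and outside $N[v]$;
- it *creates* a $t$-clique from each $t$-subset of $N[v]$ that was not already one.

**Lemma 2.** *Summed over all vertices of a graph $G$, folding creates at least as many $t$-cliques as it destroys. That is,*
$$\sum_{v}\bigl(k_t(G_v)-k_t(G)\bigr)\ge0 .$$

*Proof.* Adjacency and neighbourhoods refer to $G$. We count ordered $t$-sets $x=(x_1,\dots,x_t)$, which multiplies both totals by $t!$, and we read indices modulo $t$. It suffices to map the pairs $(v,x)$ with $x$ destroyed at $v$ injectively to the pairs $(u,y)$ with $y$ created at $u$.

Let $x$ be destroyed at $v$. Walking around the cycle $x_1,\dots,x_t,x_1$, we leave $N[v]$ at some step. Take the first $i$ with $x_i\in N[v]$ and $x_{i+1}\notin N[v]$. The vertex $v$ is not in the clique $x$, since $x_{i+1}\notin N[v]$. Now **swap $v$ and $x_i$**:
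$$u=x_i,\qquad y=(x_1,\dots,x_{i-1},\,v,\,x_{i+1},\dots,x_t).$$
The entries of $y$ are distinct neighbours of $u$, and $y_iy_{i+1}=vx_{i+1}$ is a non-edge. So $y$ is created at $u$.

To undo the swap, we only need to recover $i$ from $y$. Consider the cyclic sequence of pairs $y_1y_2,\ y_2y_3,\ \dots,\ y_ty_1$. Only the two pairs containing $v$, namely $y_{i-1}y_i$ and $y_iy_{i+1}$, can be non-edges, and the second of them is one. As $t\ge3$, the next pair $y_{i+1}y_{i+2}$ avoids $v$ and is an edge. Hence $y_iy_{i+1}$ is the only non-edge in the sequence that is followed by an edge. This determines $i$. ∎

*Proof of Theorem 1.* We use induction on $a$. If $a=0$, then $G$ is a subgraph of $K_b$ and the claim is clear.

Let $a\ge1$. We may assume that $G$ is *extremal*, meaning that it has the most $t$-cliques among $n$-vertex graphs of maximum degree at most $r$. Since $n\ge r+1$ and adding edges destroys no cliques, we may add edges one at a time until some vertex $v$ has degree $r$.

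Every fold of $G$ has $n$ vertices and maximum degree at most $r$, so no term of the sum in Lemma 2 is positive. The sum is nonnegative, so every term is zero. In particular,
$$k_t(G)=k_t(G_v)=k_t(K_{r+1})+k_t(G-N[v]).$$
The graph $G-N[v]$ has $(a-1)(r+1)+b$ vertices and maximum degree at most $r$. By induction it has at most $k_t\bigl((a-1)K_{r+1}\cup K_b\bigr)$ cliques of size $t$, and the theorem follows. ∎

The hypothesis $t\ge3$ was used only to undo the swap. It is necessary: for $r=2$, the cycle $C_4$ has more edges than $K_3\cup K_1$.

## 3. The Cutler–Radcliffe theorem

**Corollary 3** (Main Theorem of [5]). *Let $t\ge3$ and $r\ge2$. Let $G$ have $n=a(r+1)+b$ vertices, where $0\le b\le r$, and suppose $\Delta(G)\le r$.*

1. *There are an integer $a'\ge0$ and a graph $H$ with $|V(H)|\le 2r(r+1)/(3\sqrt3)$ such that*
$$n=a'(r+1)+|V(H)|\qquad\text{and}\qquad k_t(G)\le k_t(a'K_{r+1}\cup H).$$
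2. *If $r\le6$, then $k_3(G)\le k_3(aK_{r+1}\cup K_b)$.*

*Proof.* Part 2 is a special case of Theorem 1. For part 1, apply Theorem 1 and take $a'=a$ and $H=K_b$. Since $2(r+1)\ge6>3\sqrt3$, we have $b\le r\le 2r(r+1)/(3\sqrt3)$. ∎

The statement in [5] does not explicitly exclude the degenerate values $r\le1$, for which there are no $t$-cliques. For these values part 2 is trivial, and part 1 holds with the same choice of $H$ whenever $b=0$. In the one remaining case, $r=1$ with $n$ odd, the size bound as printed cannot be met, since it forces $|V(H)|=0$. There one must allow $H=K_1$, which is what Theorem 1 gives.
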